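\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\sqrtn}{\sqrt{N}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[The sharp range of universality]
{The sharp range of universality for correlations between zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

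\begin{document}

\begin{abstract}
We compare the scaled $n$-point correlation currents of the common zeros
of Gaussian random sections of $L^N$, where $L$ is a positive line bundle,
with their universal limits. In every dimension and codimension, on a ball
of scaled radius $R$ in normal coordinates, the two agree up to a factor
$\exp O(n^2(n+R^2)/N)$. The estimate holds across the diagonals and for all
$n+R^2\le cN$. It is optimal in $n$, $R$ and $N$ wherever the K\"ahler metric
has nonzero curvature. In particular, uniform universality on a fixed
scaled ball holds for $n=o(N^{1/3})$ points and fails when $n$ is of order
$N^{1/3}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(L,h)$ be a positive line bundle over a compact complex manifold $M$
of dimension $m$, and let $Z$ be the current of integration over the common
zeros of $k\le m$ independent Gaussian random sections of $L^N$. The local
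statistics of $Z$ are described by the $n$-point correlation currents
$\vec K^N_{nk}=\E(Z\otimes\cdots\otimes Z)$. Bleher, Shiffman and Zelditch
\cite{BSZ1} proved for $k=1$ that these currents, dilated by $\sqrtn$ about
a point, tend to a universal limit with an additive error $O(N^{-1/2})$.
In their theorem $n$ is fixed, the points stay in a fixed scaled ball, and
the error is controlled pointwise only away from the diagonals. We remove
these three restrictions and find the exact order of the relative error.

The limit $\vec K^\infty_{nk}$ is the correlation current of $k$ independent
Gaussian entire functions on $\C^m$ with covariance $e^{z\cdot\bar w}$. We
write $B_R=\{z\in\C^m:|z|<R\}$. Normal coordinates and the order relation
between currents are defined in \S\ref{notation}.

\bigskip
\noindent{\sc Main Theorem.} {\it Let $1\le k\le m$, and choose normal
coordinates about a point $z^0\in M$. There are constants $c,C>0$ such that
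for all $n\ge1$, $R>0$ and $N$ with $n+R^2\le cN$, the inequalities
\begin{equation}\tag{$*$}\label{main}
e^{-\ep}\,\vec K^\infty_{nk}(z^1,\dots,z^n)\ \le\
\vec K^N_{nk}\Big(\frac{z^1}{\sqrtn},\dots,\frac{z^n}{\sqrtn}\Big)\ \le\
e^{\ep}\,\vec K^\infty_{nk}(z^1,\dots,z^n)
\end{equation}
hold on all of $(B_R)^n$, diagonals included, with
$$\ep=C\,\frac{n^2(n+R^2)}{N}\,.$$
Conversely, suppose that the curvature tensor of the K\"ahler metric is not
zero at $z^0$. Then there are $c'>0$ and $n_0$ such that \eqref{main} is
false with $\ep=c'n^2(n+R^2)/N$ whenever $n\ge n_0$ and $n+R^2\le c'N$.}
\bigskip

Thus for fixed $R$ the threshold for universality is $n\asymp N^{1/3}$. For
fixed $n$, universality holds at every mesoscopic scale $R=o(\sqrtn)$. Since
\eqref{main} bounds the relative error, it also gives convergence in mass
norm across the diagonals. The restriction $n\le cN$ is needed: a section
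of $\ocal(N)\to\CP^1$ has only $N$ zeros. The upper bound is the case $p=2$ of
Theorem \ref{upper}, whose case $p=1$ covers the more general coordinates of
\cite{BSZ1}. The converse comes from an explicit formula for coalescing
points (Theorem \ref{formula}). It concerns the uniform estimate
\eqref{main}; we do not determine the threshold for weaker, integrated,
notions of closeness.

The earlier results that we know of all have constants depending on $n$ in
an unspecified way. Universality of the correlation functions off the
diagonals, in every codimension, is proved in \cite{BSZ2}. In normal
coordinates the additive error there improves to $O(N^{-1})$, because the
first correction to the scaled Bergman kernel vanishes \cite{MM,LS}; this is
noted by Feng and Yao \cite{FY}. Near the diagonals, Nazarov and Sodin
\cite{NS} determined the correlation functions in dimension one up to
constant factors, and \cite{FY} gives upper bounds of this type on Riemann
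surfaces for $R\le\log^2N$. Ancona, Gass, Letendre and Stecconi \cite{AGLS}
control the diagonal singularities for real Gaussian fields in all
dimensions and obtain the asymptotics of each cumulant. The pair
correlation currents in higher codimension are studied in \cite{SZ}.

Our proof uses no asymptotic expansion of the Szeg\"o kernel. We deform the
flat weight $|z|^2$ into the scaled weight of $L^N$. The derivative of the
logarithm of the correlation density is the integral of the deformation
against a signed measure $\nu$ of mass $O(n)$. This measure annihilates
holomorphic functions, since multiplying by a nonvanishing holomorphic
function does not move zeros. Moreover, each projection of $\nu$ to a
complex line is concentrated on a set of {\it area} $O(n)$, however far
apart the points are. The isoperimetric inequality then gives
$|\widehat\nu(\zeta)|\le Cn^2|\zeta|^2$, so that only the Hessian of the
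deformation matters. That Hessian has size $(n+R^2)/N$.

Several tools are borrowed. Comparing Kac--Rice integrals through the
operator order of covariances, as in \eqref{compare}, is an idea from
\cite{NS}. Singular weights like those of \S\ref{local} are used in
interpolation theory \cite{BO}, and exponential weights in the
$\dbar$-estimate are used in \cite{Ch,Del}. The level set argument in
\S\ref{second} follows Talenti \cite{Ta}; see \cite{BK} for related bounds by
area in approximation theory.

\section{Notation}\label{notation}

\subsection{Complex geometry}

In a local holomorphic frame $e_L$ we write $\|e_L\|_h^2=e^{-\phi}$. The
manifold $M$ carries the K\"ahler form $\om=\frac i2\ddbar\phi$ and the volume
form $dV_M=\om^m/m!$. On $\C^m$ we put $\om_0=\frac i2\ddbar|z|^2$ and denote
Lebesgue measure by $dV$.

Holomorphic coordinates centered at $z^0$ are {\it flat to order} $p\ge1$ if
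$\om=\om_0+O(|z|^p)$. In that case the Taylor polynomial of $\phi-|z|^2$ of
degree $p+1$ is pluriharmonic, so we may choose the frame so that
\begin{equation}\label{flat}
\phi=|z|^2+O(|z|^{p+2}),\qquad dV_M=e^{-\gamma}dV,\quad\gamma=O(|z|^p).
\end{equation}
The coordinates are {\it normal} if, in some frame,
\begin{equation}\label{normal}
\phi=|z|^2+Q(z)+O(|z|^5),
\end{equation}
where $Q$ is a polynomial of bidegree $(2,2)$. Normal coordinates always
exist (see \cite{LS}) and are flat to order $2$. Up to a constant factor,
the coefficients of $Q$ are those of the curvature tensor at $z^0$.

We use H\"ormander's theorem \cite{Ho} in the following form \cite{Dem}. Let
$(X,\Omega)$ be $(\C^m,\om_0)$ or a projective K\"ahler manifold. Let $A\to X$
be a line bundle with a possibly singular metric such that
$\frac i2\Theta(A\otimes K_X^{-1})\ge b\,\Omega$, where $b>0$. Then every
$\dbar$-closed $A$-valued $(0,1)$-form $\beta\in L^2$ is equal to $\dbar v$ for some
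$v$ with $\|v\|^2\le b^{-1}\|\beta\|^2$. Norms of forms are normalized so that
$|d\bar z_j|=1$ on $\C^m$.

The letters $c,C$ denote positive constants that may change from line to
line. They may depend on $(M,L,h)$, on the chart and on $p$. They never
depend on $n$, $R$, $N$ or the points $z^j$.

\subsection{Random sections and correlation currents}

The standard Gaussian element of a Hilbert space of holomorphic functions
or sections is $\sum c_jf_j$, where $\{f_j\}$ is an orthonormal basis and the
$c_j$ are independent standard complex Gaussians. We take $k$ independent
copies $F=(F_1,\dots,F_k)$, let $Z$ be the current of integration over
$\{F=0\}$, and form $\E(Z^{\otimes n})$. For $H^0(M,L^N)$ with the $L^2$ norm
defined by $h^N$ and $dV_M$, this is $\vec K^N_{nk}$. For the entire functions
in $L^2(\C^m,e^{-|z|^2}dV)$, it is $\vec K^\infty_{nk}$. Multiplying the norm by
a constant does not affect these currents. The middle term of \eqref{main}
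is the push-forward of $\vec K^N_{nk}$ under $z\mapsto\sqrtn z$.

Write a $(d,d)$-current of order zero as
$T=i^{d^2}2^{-d}\sum T_{II'}\,dz_I\wedge d\bar z_{I'}$. For a constant $d$-vector
$\xi$ of type $(d,0)$, let $T[\xi]$ be the measure $\sum T_{II'}\xi_I\bar\xi_{I'}$.
We write $T\le T'$ if $T[\xi]\le T'[\xi]$ for every $\xi$. This implies that
$T'-T$ is a positive current.

\subsection{The Kac--Rice formula}\label{KR}

Fix distinct points $z^1,\dots,z^n\in\C^m$. Let $Jf$ be the list of the values
and first derivatives of $f$ at these points. It lies in the algebra of
$1$-jets $\jcal\cong\C^{(m+1)n}$. Let $\jcal_0\subset\jcal$ be the subspace where
the values vanish. If $J$ maps our Hilbert space onto $\jcal$, we give $\jcal$
the Hermitian form $H$ defined by
$$H(\eta)=H(\eta,\eta)=\min\{\|f\|^2:Jf=\eta\}.$$
The jet of the standard Gaussian element then has density
$\pi^{-(m+1)n}(\det H)e^{-H(\eta)}$.

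Fix also $\xi\in\bigwedge^{kn}\C^{mn}$, and define a polynomial $P$ on $\jcal_0^k$
by
$$P=\Big\langle\bigwedge_{j=1}^n(dF_1\wedge\cdots\wedge dF_k)(z^j),\ \xi\Big\rangle.$$
It is holomorphic, and homogeneous of degree $k$ in the derivatives at each
point. Put $\mu=k(m+1)n$. Off the diagonals, the measure $\E(Z^{\otimes n})[\xi]$
has the continuous density
\begin{equation}\label{kappa}
\kappa(H)=\pi^{-\mu}(\det H)^k\int_{\jcal_0^k}|P(\eta)|^2
e^{-H(\eta_1)-\cdots-H(\eta_k)}\,d\eta .
\end{equation}
Indeed, $Z^{\otimes n}$ is integration over the zero set $Y$ of the map
$(F(z^1),\dots,F(z^n))$, and $Y$ is almost surely smooth. If $W$ is the wedge
product of the differentials of the components of this map, then
$Z^{\otimes n}[\xi]$ is $|P|^2|W|^{-2}$ times the volume measure of $Y$. The real
normal Jacobian of the map is $|W|^2$. So \eqref{kappa} is the weighted
Kac--Rice formula (\cite[Chapter 6]{AW}; cf.\ \cite[\S2]{BSZ2}).

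If $P\equiv0$, all the densities to be compared vanish, so we assume that
$P\not\equiv0$. Replacing $H$ by $sH$ multiplies the integral in \eqref{kappa}
by $s^{-\mu}$. Hence
\begin{equation}\label{compare}
e^{-\delta}H\le H'\le e^\delta H\quad\Longrightarrow\quad
|\log\kappa(H')-\log\kappa(H)|\le2\mu\delta .
\end{equation}

\section{Scaling}

\subsection{The scaled weight}

Call a real function $\psi\in C_c^\infty(\C^m)$ {\it admissible} if
$\frac i2\ddbar\psi\ge-\frac12\om_0$. The admissible functions form a convex set.
Let $\fcal_\psi$ be the space of entire functions with norm
$$\|f\|^2=\int|f|^2e^{-\Phi}dV,\qquad\Phi=|z|^2+\psi,$$
and let $H_\psi$ be the corresponding form on $\jcal$. We let $\vcal\subset\fcal_\psi$
be the orthogonal complement of $\ker J$, so that $J:\vcal\to(\jcal,H_\psi)$ is
unitary.

Assume \eqref{flat}. Choose a small $r_1>0$ and a cutoff $\chi$ supported in
$B_{2r_1}$, equal to $1$ on $B_{r_1}$, with $|\nabla^j\chi|\le C_jr_1^{-j}$. Set
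\begin{equation}\label{psiN}
\psi_N(z)=N\big[\chi\cdot(\phi-|\cdot|^2)\big](z/\sqrtn)+[\chi\gamma](z/\sqrtn).
\end{equation}
Its Hessian is $O(r_1)+O(1/N)$. We fix $r_1$ so small that $\psi_N$ is
admissible for large $N$, and so that $\om\ge\frac12\om_0$ on $B_{r_1}$. From now
on we multiply the squared norm on $H^0(M,L^N)$ by $N^m$ and write sections
locally as $f(z)e_L^{\otimes N}$ in the scaled coordinate $z$. On $B_{r_1\sqrtn}$,
the squared norm is then given by the integrand $|f|^2e^{-|z|^2-\psi_N}dV$.
Taylor's formula gives
\begin{equation}\label{psibounds}
\begin{aligned}
|\psi_N(z)|&\le C(1+|z|)^{p+2}N^{-p/2}&&(z\in\C^m),\\
|\nabla^j\psi_N(z)|&\le C_jT^{p+2-j}N^{-p/2}&&(|z|\le2T,\ 1\le T\le\sqrtn,\ j\ge0).
\end{aligned}
\end{equation}

\subsection{Variation of the correlation density}

\begin{lem}\label{variation}
Let $\psi$ be admissible. There are an orthonormal basis $\{f_i\}$ of $\vcal$
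and real numbers $\lambda_i$ with $\sum|\lambda_i|\le2\mu$ such that
\begin{equation}\label{gauge}
\sum_i\lambda_i\,H_\psi(g\,Jf_i,Jf_i)=0\qquad\text{for all }g\in\jcal,
\end{equation}
and such that the signed measure $\nu=\sum\lambda_i|f_i|^2e^{-\Phi}dV$ satisfies
\begin{equation}\label{derivative}
\frac d{dt}\Big|_{t=0}\log\kappa(H_{\psi+t\psi'})=\int\psi'\,d\nu
\qquad\text{for all real }\psi'\in C_c^\infty(\C^m).
\end{equation}
\end{lem}

\begin{proof}
Write $H=H_\psi$. Let $\widetilde{\mathbf E}$ be expectation for the probability
measure on $\jcal_0^k$ proportional to the integrand of \eqref{kappa}.
Diagonalizing its second moments, we find an orthonormal basis $\{Jf_i\}$ of
$\jcal$, with $f_i\in\vcal$, and numbers $b_i\ge0$ such that
$$\widetilde{\mathbf E}\sum_{a=1}^kG(\eta_a,\eta_a)=\sum_ib_i\,G(Jf_i,Jf_i)$$
for every sesquilinear form $G$. Put $\lambda_i=b_i-k$.

Let $g\in\jcal$ and $X=\sum_jg(z^j)$. For $s\in\C$, multiplication by $e^{sg}$
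has determinant $e^{skmX}$ on $\jcal_0^k$, and it multiplies $P$ by $e^{skX}$.
Therefore
$$\int_{\jcal_0^k}|P|^2e^{-\sum H(e^{sg}\eta_a)}d\eta
=\big|e^{sk(m+1)X}\big|^{-2}\int_{\jcal_0^k}|P|^2e^{-\sum H(\eta_a)}d\eta .$$
Applying $\partial/\partial s$ at $s=0$, we get
$\sum b_iH(gJf_i,Jf_i)=k(m+1)X$. The trace of multiplication by $g$ on $\jcal$
is $(m+1)X$, so \eqref{gauge} follows. Taking $g=1$ gives $\sum b_i=\mu$, and
hence $\sum|\lambda_i|\le2\mu$.

The inner product of $\fcal_{\psi+t\psi'}$ is given by a positive invertible
operator $A_t$ on $\fcal_\psi$ that is smooth in $t$. So
$H_{\psi+t\psi'}=(JA_t^{-1}J^*)^{-1}$ is smooth in $t$. Its derivative at $0$ is
\begin{equation}\label{Hdot}
\dot H(Jf)=-\int\psi'|f|^2e^{-\Phi}dV\qquad(f\in\vcal).
\end{equation}
By \eqref{kappa}, the derivative of $\log\kappa$ is
$\sum_i(k-b_i)\dot H(Jf_i)$. This is \eqref{derivative}.
\end{proof}

\subsection{Localization}\label{local}

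Call a closed set $S\subset\C^m$ containing the $z^j$ a {\it shield} if there
is a quasi-plurisubharmonic function $\tau\le0$ with the following
properties: $\tau=0$ outside $S$; $\frac i2\ddbar\tau\ge-\frac18\om_0$; and every
holomorphic germ $v$ at $z^j$ with $|v|^2e^{-\tau}$ integrable vanishes at $z^j$
together with its differential.

We construct shields from the $C^1$ function $\vartheta\le0$ on $(0,\infty)$
equal to $\log t+1-t$ for $t\le1$ and to $0$ for $t\ge1$. It satisfies
$$\tfrac i2\ddbar\,\vartheta(|z|^2/r^2)\ge-r^{-2}\,{\bf 1}_{\{|z|\le r\}}\,\om_0 .$$
Put $\ell=\sqrt{8(m+1)n}$. The function $\tau=(m+1)\sum_j\vartheta(|z-z^j|^2/\ell^2)$
shows that
\begin{equation}\label{ball}
\text{if all }|z^j-x|\le R,\text{ then }\{|z-x|\le R+\ell\}\text{ is a shield.}
\end{equation}
We also need shields that are thin. Let $\D(w,r)$ denote a closed disc in $\C$.

\begin{lem}\label{thin}
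Let $e\in\C^m$ be a unit vector, and let $w_1,\dots,w_{n'}$ be the distinct
values of $w=z\cdot\bar e$ at the points $z^j$. There is a compact set
$S_0\subset\bigcup_j\D(w_j,10\sqrt{n'})$ such that $\{z:z\cdot\bar e\in S_0\}$ is a
shield, and such that $S_0$ is covered by discs $\D(c_i,8s_i)$ with $s_i\ge1$ and
$\sum s_i^2\le100n'$.
\end{lem}

\begin{proof}
Call $\D(c,r)$ {\it heavy} if $r\ge1$ and it contains at least $r^2/100$ of
the $w_j$. The function
$$\varrho(w)=\sup\{r-|w-c|/4:\ \D(c,r)\text{ heavy}\}$$
is $\frac14$-Lipschitz, and $r_j=\varrho(w_j)$ lies in $[10,10\sqrt{n'}]$. Put
$$S_0=\bigcup_j\D(w_j,r_j),\qquad\tau=2\sum_j\vartheta(|w-w_j|^2/r_j^2).$$
If $w\in\D(w_j,r_j)$, then $\frac45\varrho(w)\le r_j\le\frac43\varrho(w)$. So all such
$w_j$ lie in $\D(w,2\varrho(w))$, which is not heavy by the definition of
$\varrho(w)$. The sum of $r_j^{-2}$ over these $j$ is therefore at most
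$\frac4{100}\cdot\frac{25}{16}=\frac1{16}$, and $\frac i2\ddbar\tau\ge-\frac18\om_0$.
Integrability of $|v|^2e^{-\tau}$ forces $v$ to be divisible by $(w-w_j)^2$ near
$\{w=w_j\}$. Thus we have a shield.

For each $j$ choose a heavy disc with $r-|w_j-c|/4\ge r_j/2$. Then
$\D(w_j,r_j)\subset\D(c,6r)$. Selecting greedily by size, we obtain a disjoint
subfamily $\D(c_i,s_i)$ such that each chosen disc meets a member that is at
least as large. The discs $\D(c_i,8s_i)$ cover $S_0$, and disjointness gives
$\sum s_i^2/100\le n'$.
\end{proof}

Given a shield $S$, let $\theta$ be $\alpha$ times the convolution of
$(\dist(\cdot,S)-2)_+$ with a fixed radial mollifier supported in $B_1$. We
choose $\alpha=\alpha(m)\in(0,\frac12]$ so small that
\begin{equation}\label{theta}
\theta=0\text{ near }S,\quad\theta\ge\alpha(\dist(\cdot,S)-3),\quad
|\nabla\theta|\le\alpha,\quad\tfrac i2\ddbar\theta\ge-\tfrac18\om_0 .
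\end{equation}

\begin{lem}\label{agmon}
Let $\psi$ be admissible, let $S$ be a shield, and let $f\in\vcal$. Then
\begin{equation}\label{decay}
\|e^{\theta/2}f\|^2\le2\|f\|^2 .
\end{equation}
If $U$ is smooth, holomorphic near $S$, and $U,\dbar U\in L^2(e^{-\Phi}dV)$, then
\begin{equation}\label{almost}
|\langle U,f\rangle-H_\psi(JU,Jf)|\le3\,\|e^{-\theta/2}\dbar U\|\,\|f\| .
\end{equation}
\end{lem}

\begin{proof}
Define $\theta_T$ in the same way as $\theta$, but truncating the distance at
height $T$ before mollifying. It is bounded, satisfies the first, third and
fourth properties in \eqref{theta}, and increases to $\theta$ as $T\to\infty$.
We have $\frac i2\ddbar(\Phi+\tau+\theta_T)\ge\frac14\om_0$. Since $\tau\le0$, and
$\tau=0$ on the support of $\dbar U$, H\"ormander's theorem gives $v$ with
$\dbar v=\dbar U$ and
$$\|e^{-\theta_T/2}v\|\le\|e^{-(\tau+\theta_T)/2}v\|\le2\|e^{-\theta_T/2}\dbar U\| .$$
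Near the $z^j$ the function $v$ is holomorphic, and $Jv=0$. So $U-v\in\fcal_\psi$
has jet $JU$. Because $f\perp\ker J$, we get
$\langle U-v,f\rangle=H_\psi(JU,Jf)$. Hence
$$|\langle U,f\rangle-H_\psi(JU,Jf)|=|\langle v,f\rangle|
\le2\|e^{-\theta_T/2}\dbar U\|\,\|e^{\theta_T/2}f\| .$$
For $U=(e^{\theta_T}-1)f$ we have $JU=0$ and $|\dbar U|\le\frac\alpha2e^{\theta_T}|f|$.
This gives $\|e^{\theta_T/2}f\|^2-\|f\|^2\le\alpha\|e^{\theta_T/2}f\|^2$. Letting
$T\to\infty$, we obtain first \eqref{decay} and then \eqref{almost}.
\end{proof}

We record three consequences for the measure $\nu$ of Lemma \ref{variation}.
First, for every shield,
\begin{equation}\label{nudecay}
\int e^\theta\,d|\nu|\le4\mu\le Cn .
\end{equation}
Second, by \eqref{ball} and \eqref{decay}, each $f\in\vcal$ satisfies
$\int|f|^2e^{\alpha|z|-|z|^2}dV<\infty$. Cauchy's estimates for
$\zeta\mapsto f(z+\zeta)e^{-\zeta\cdot\bar z}$ on $B_1$ then show that $\nu$ has a
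Schwartz density. Third, \eqref{gauge} and \eqref{almost} with $U=gf_i$ give
\begin{equation}\label{annihilate}
\int g\,d\nu=0\qquad\text{for every holomorphic polynomial }g.
\end{equation}

\section{Universality}

\subsection{The main estimate}\label{second}

\begin{lem}\label{key}
For every admissible $\psi$, every configuration of distinct points and every
$\xi$, the measure $\nu$ satisfies
$$\Big|\int e^{i\Re(z\cdot\bar\zeta)}d\nu(z)\Big|\le Cn^2|\zeta|^2\qquad(\zeta\in\C^m),$$
where $C$ depends only on $m$. Consequently, if $\psi'\in C_c^\infty(B_{2T})$, then
\begin{equation}\label{keybound}
\Big|\int\psi'd\nu\Big|\le Cn^2\max_{0\le j\le2m+3}T^{j-2}\|\nabla^j\psi'\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Write $\zeta=|\zeta|e$ with $|e|=1$, and use the shield of Lemma \ref{thin}. Then
$\theta$ is a function of $w=z\cdot\bar e$. The covering in that lemma gives
\begin{equation}\label{area}
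\int_\C e^{-\theta}\le C\sum s_i^2\le Cn .
\end{equation}
Let $\sigma$ be the density of the image of $\nu$ under $z\mapsto w$. It is a
real Schwartz function on $\C$, and its integral is zero by
\eqref{annihilate}. So $u=\frac1{2\pi}\log|w|*\sigma$ is smooth, tends to $0$ at
infinity, and satisfies $\Delta u=\sigma$. We shall prove that
$\|u\|_{L^1}\le Cn^2$.

Let $\beta\in C_c^\infty(\C\setminus S_0)$ and $G=\frac1{\pi w}*\beta$. Then $G$ is
bounded and smooth, it is holomorphic near $S_0$, and
$\partial G/\partial\bar w=\beta$. Apply \eqref{almost} to $U=G(w)f_i$ and $f=f_i$,
multiply by $\lambda_i$, and sum. The terms involving $H_\psi$ cancel by
\eqref{gauge}. Using \eqref{decay}, we obtain
$$4\Big|\int_\C\beta\,\frac{\partial u}{\partial w}\Big|=\Big|\int_\C G\sigma\Big|
\le3\sum_i|\lambda_i|\,\|e^{-\theta/2}\beta f_i\|\le Cn\sup|\beta|e^{-\theta}.$$
By duality, $\int_{\C\setminus S_0}e^\theta|\nabla u|\le Cn$. Since $\nabla\theta$ is
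bounded and vanishes on $S_0$, this and \eqref{nudecay} give
$$b:=\int_\C|\dv(e^\theta\nabla u)|\le\int_\C e^\theta|\sigma|
+\int_{\C\setminus S_0}e^\theta|\nabla u|\le Cn .$$

Let $t>0$ be a regular value of $u$. The set $\{u>t\}$ is bounded and has
smooth boundary, so the divergence theorem gives
$\int_{\{u=t\}}e^\theta|\nabla u|\,ds\le b$. By the isoperimetric and
Cauchy--Schwarz inequalities,
$$4\pi\operatorname{Area}\{u>t\}\le\Big(\int_{\{u=t\}}ds\Big)^2
\le b\int_{\{u=t\}}\frac{e^{-\theta}}{|\nabla u|}\,ds .$$
We integrate in $t$, using Sard's theorem and the coarea formula, and then
treat $-u$ in the same way. By \eqref{area}, the result is
$$4\pi\int_\C|u|\le b\int_\C e^{-\theta}\le Cn^2 .$$
Taking Fourier transforms in $\Delta u=\sigma$ gives
$\int e^{i|\zeta|\Re w}\sigma=-|\zeta|^2\int e^{i|\zeta|\Re w}u$, and the first assertion
follows. By Fourier inversion,
$|\int\psi'd\nu|\le Cn^2\int|\zeta|^2|\widehat{\psi'}(\zeta)|\,dV$. We obtain
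\eqref{keybound} by rescaling to $T=1$ and integrating by parts $2m+3$ times.
\end{proof}

\subsection{Passing from $M$ to $\C^m$}

\begin{lem}\label{transfer}
Suppose that $z^j\in B_R$ and $n+R^2\le cN$, with $c$ small. Then $J$ maps
$H^0(M,L^N)$ onto $\jcal$, and the resulting form $H^M$ satisfies
$$e^{-\delta}H_{\psi_N}\le H^M\le e^\delta H_{\psi_N},\qquad\delta=Ce^{-c\sqrtn}.$$
\end{lem}

\begin{proof}
Put $T=r_1\sqrtn$. For small $c$, the integer $N$ is large and $R+\ell\le T/4$. We
use the shield \eqref{ball} with $x=0$, so that $\theta\ge c\sqrtn$ outside
$B_{T/2}$. Let $0\le\chi_1\le1$ be a cutoff with bounded gradient, supported in
$B_T$ and equal to $1$ on $B_{T/2}$. Given $\eta\in\jcal$, let
$f\in\vcal\subset\fcal_{\psi_N}$ have jet $\eta$. Thus $\|f\|^2=H_{\psi_N}(\eta)$.

Regard $\chi_1f$ as a smooth section of $L^N$, and extend $\tau$ by zero to $M$.
With the metric $h^Ne^{-\tau}$, the bundle $L^N\otimes K_M^{-1}$ has curvature at
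least $(N-\frac14N-C)\om\ge\frac12N\om$. So we can solve $\dbar v=f\dbar\chi_1$ on
$(M,N\om)$ with $Jv=0$ and
$$\|v\|\le C\|f\dbar\chi_1\|\le Ce^{-c\sqrtn}\|f\|,$$
where the last step uses \eqref{decay}. The holomorphic section $\chi_1f-v$
has jet $\eta$ and norm at most $(1+Ce^{-c\sqrtn})\|f\|$. This proves
surjectivity and the upper bound.

Conversely, let $s\in H^0(M,L^N)$ have jet $\eta$, and regard $U=\chi_1s$ as a
function on $\C^m$. Then $\|U\|\le\|s\|$ and
$\|e^{-\theta/2}\dbar U\|\le Ce^{-c\sqrtn}\|s\|$. By \eqref{almost},
$$\|f\|^2=H_{\psi_N}(JU,Jf)\le(1+Ce^{-c\sqrtn})\|s\|\,\|f\|,$$
which gives the lower bound.
\end{proof}

\subsection{The upper bound}

\begin{theo}\label{upper}
Suppose the coordinates are flat to order $p\ge1$. There are $c,C>0$ such
that, whenever $n+R^2\le cN$, the inequalities \eqref{main} hold on $(B_R)^n$
with
$$\ep=Cn^2\Big(\frac{n+R^2}N\Big)^{p/2}.$$
\end{theo}

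\begin{proof}
Fix $\xi$ and distinct points $z^j\in B_R$. Let $\nu_t$ be the measure of Lemma
\ref{variation} for the admissible function $t\psi_N$, $0\le t\le1$. Put
$T=2(R+\ell)$. Then $T^2\le C(n+R^2)$, and $1\le T\le\sqrtn$ if $c$ is small.
Split $\psi_N=\psi'+\psi''$, where $\psi'=\chi_2(z/T)\psi_N$ and $\chi_2$ is a fixed
cutoff supported in $B_2$ and equal to $1$ on $B_1$. By \eqref{psibounds} and
\eqref{keybound},
$$\Big|\int\psi'd\nu_t\Big|\le Cn^2T^pN^{-p/2}.$$
On the support of $\psi''$, the distance to the shield \eqref{ball} (with
$x=0$) is at least $|z|/2$. So $|\psi''|\le CN^{-p/2}e^\theta$ by \eqref{psibounds},
and \eqref{nudecay} gives $|\int\psi''d\nu_t|\le CnN^{-p/2}$. We now integrate
\eqref{derivative} over $t$ and use Lemma \ref{transfer} and \eqref{compare}:
$$\Big|\log\frac{\kappa(H^M)}{\kappa(H_0)}\Big|\le Cn^2T^pN^{-p/2}+Cne^{-c\sqrtn}\le\ep .$$
This proves \eqref{main} off the diagonals.

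If $k<m$, the volume measure of $Z$ has no atoms. Then $Z^{\otimes n}$ gives no
mass to the diagonals, and the proof is complete. If $k=m$, then $Z$ is
almost surely a simple point process, and we decompose $Z^{\otimes n}$ according
to which points coincide. This writes $\E(Z^{\otimes n})$ as a sum over the
partitions of $\{1,\dots,n\}$. A partition with $n'$ blocks contributes the
image of the off-diagonal $n'$-point measure under a diagonal embedding.
Since $n'\le n$, every term satisfies \eqref{main}.

In either case $\vec K^N_{nk}$ has finite mass, because the volume of $Z$ in
$M$ is a cohomological constant. So the inequalities also show that
$\vec K^\infty_{nk}$ has locally finite mass.
\end{proof}

The case $p=2$ is the first half of the Main Theorem.

\begin{rem}
The correlation measures are obtained by wedging with
$(N\om)^{m-k}/(m-k)!$ in each variable. In the scaled ball,
$N\om=(1+O(R^pN^{-p/2}))\om_0$. Hence Theorem \ref{upper} holds for them as
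well.

The derivative estimates of \cite{BSZ1} also follow. For fixed $n$ and $R$,
\eqref{Hdot}, \eqref{psibounds}, \eqref{decay} and Lemma \ref{transfer} give
$H^M=(1+O(N^{-p/2}))H_0$, uniformly in the points. Taking $n=2$, we see that
the scaled covariance kernel is $\pi^{-m}e^{z\cdot\bar w}+O(N^{-p/2})$ locally
uniformly. By Cauchy's estimates this persists under differentiation. So by
\eqref{kappa}, for each fixed $n$, all derivatives of the difference of the
correlation forms are $O(N^{-p/2})$ on compact off-diagonal sets.
\end{rem}

\section{Explicit formulae}

We now compute the ratio $\kappa(H^M)/\kappa(H_0)$ for certain coalescing
configurations and deduce the second half of the Main Theorem. Throughout
this section $n\ge3$, and $e_1,\dots,e_m$ is the standard basis of $\C^m$.

\subsection{Coalescing points for radial weights}\label{coalesce}

Let $\psi=g(|z|^2)$ be admissible. The Taylor coefficients of a Gaussian
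element of $\fcal_\psi$ are independent. The variance of a coefficient of order
$l$ is $s_l$ times its value for $\psi=0$, where
\begin{equation}\label{sl}
s_l^{-1}=\frac1{\Gamma(l+m)}\int_0^\infty x^{l+m-1}e^{-x-g(x)}dx .
\end{equation}
Let $c_{l,i}\in\C^k$ be the coefficient of $z_1^lz_2^i$ in $F=(F_1,\dots,F_k)$, and
let $v_i=\partial_iF(0)$. We choose the points and $\xi$ as follows. In each case
we also list a set of coefficients and a polynomial $P^*$.

\smallskip\noindent{\it Case 1: $k=m=1$.} Take $z^j=j\delta_1$ and
$P=\prod F'(z^j)$. The listed coefficients are the $c_{l,0}$ with $l<n$, and
$P^*=c_{n,0}^n$.

\smallskip\noindent{\it Case 2: $k<m$.} Take $z^j=j\delta_1e_1$, and choose $\xi$ so
that $P=\prod\det(\partial_2F,\dots,\partial_{k+1}F)(z^j)$. The listed coefficients
are the $c_{l,0}$ with $l<n$, and $P^*=\det(v_2,\dots,v_{k+1})^n$.

\smallskip\noindent{\it Case 3: $k=m\ge2$.} Put $b=\lfloor n/3\rfloor$ and $a=n-b$.
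Take the points $j\delta_1e_1$ ($1\le j\le a$) and $j\delta_1e_1+\delta_2e_2$
($1\le j\le b$), and $P=\prod\det dF(z^j)$. The listed coefficients are the
$c_{l,0}$ with $l<a$ and the $c_{l,1}$ with $l<b$, and
$$P^*=\det(c_{a,0},c_{0,2},v_3,\dots,v_m)^{2b}\,
\det(c_{a,0},c_{b,1},v_3,\dots,v_m)^{a-b}.$$

Let $d_l$ be the degree of $P^*$ in the coefficients of order $l$, minus $k$
times the number of listed coefficient vectors of order $l$.

\begin{lem}\label{limit}
As $\delta_2\to0$ and then $\delta_1\to0$, we have
$\kappa(H_\psi)/\kappa(H_0)\to\prod_{l\le n}s_l^{d_l}$. Moreover, $\sum|d_l|\le2kn$ and
$\sum d_l\,l^r=A_rn^{r+1}+O(n^r)$ for $r=1,2$, where
\begin{equation}\label{A}
(A_1,A_2)=\begin{cases}
\big(\frac12,\frac23\big),&k=m=1,\\[2pt]
\big(-\frac k2,-\frac k3\big),&k<m,\\[2pt]
\big(\frac{14-5m}{18},\frac{13-3m}{27}\big),&k=m\ge2.
\end{cases}
\end{equation}
In particular, $A_1$ and $A_2$ are never zero.
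\end{lem}

\begin{proof}
The density $\kappa$ is the probability density of $(F(z^j))_j$ at $0$, times the
conditional expectation of $|P|^2$. An invertible linear change of the
conditioning variables, or a rescaling of $P$, multiplies it by a factor that
does not depend on $\psi$. We may therefore use divided differences. If a
function $A$ of one variable vanishes at distinct points $t_1,\dots,t_r$, then
\begin{equation}\label{divided}
\begin{aligned}
A(t)&=A[t_1,\dots,t_r,t]\prod_i(t-t_i),\\
A'(t_j)&=A[t_1,\dots,t_r,t_j]\prod_{i\ne j}(t_j-t_i).
\end{aligned}
\end{equation}
As the nodes tend to $0$, divided differences converge in mean square to
Taylor coefficients. In Cases 1 and 2, apply this to $A(t)=F(te_1)$. The
conditions become the vanishing of the listed coefficients, and a multiple
of $P$ tends to $P^*$.

In Case 3, first apply \eqref{divided} in the direction $e_2$ to each of the
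$b$ pairs. As $\delta_2\to0$, the conditions at a pair become
$F=\partial_2F=0$ at $j\delta_1e_1$. In the two determinants belonging to the pair,
the second column, divided by $\pm\delta_2$, tends to
$\frac12\partial_2^2F(j\delta_1e_1)$. Next apply \eqref{divided} to $F(te_1)$, which
has $a$ prescribed zeros, and to $\partial_2F(te_1)$, which has $b$. After
rescaling, all the first columns tend to $c_{a,0}$. The second columns tend to
$c_{0,2}$ at the $2b$ paired points and to $c_{b,1}$ at the other $a-b$ points.
This again gives the listed coefficients and $P^*$.

The conditioning variables stay nondegenerate in these limits. Hence the
rescaled $\kappa$ tends to the density at $0$ of the listed coefficients, times
$\E|P^*|^2$; note that $P^*$ involves none of the listed coefficients. Since
$P^*\not\equiv0$ is homogeneous in each coefficient vector, the ratio tends to
$\prod s_l^{d_l}$.

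The bound on $\sum|d_l|$ is clear. Up to $O(n^r)$, the sum $\sum d_ll^r$ in the
three cases is
$$n^{r+1}-\frac{n^{r+1}}{r+1},\qquad-\frac{kn^{r+1}}{r+1},\qquad
(a+b)a^r+(a-b)b^r-m\frac{a^{r+1}+b^{r+1}}{r+1},$$
which gives \eqref{A}.
\end{proof}

\subsection{The curvature term}

Take normal coordinates \eqref{normal}, and put $q=Q(e_1)$.

\begin{theo}\label{formula}
Let $R_0\ge0$, and suppose that $\rho^2:=n+R_0^2\le cN$, with $c$ small. Translate
the configuration of \S\ref{coalesce} by $R_0e_1$. If $\delta_1$, and then
$\delta_2$, are small enough, we have
$$\log\frac{\kappa(H^M)}{\kappa(H_0)}=\frac{n^2}N\left[q\,(4A_1R_0^2+A_2n)
+O\Big(\frac{\rho^2}{\sqrt n}+R_0\sqrt n+\frac{\rho^3}{\sqrtn}\Big)\right].$$
\end{theo}

\begin{proof}
Write $y=z-R_0e_1=(y_1,y')$. We compare $\psi_N$ with $\psi^*=g(|y|^2)$, where
$$g(x)=\chi_0\Big(\frac x{c_0N}\Big)\,\frac{q\,(4R_0^2x+x^2)}N$$
and $\chi_0$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
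If $R_0^2\le c_0N$, then $|g'|+x|g''|\le C(R_0^2+x)/N$, with $C$ independent of
$c_0$. We fix $c_0$ so small that $|g'|+x|g''|\le\frac14$ everywhere. Then $\psi^*$
is admissible. The function $|z|^2-|y|^2$ is pluriharmonic, so it does not
affect the law of the zeros. Lemma \ref{limit} therefore applies to $\psi^*$ and
the translated configuration.

\smallskip\noindent{\it Step 1: the radial weight.} Let $l\le n$, and let
$\langle\cdot\rangle_t$ be the average against the probability density
proportional to $x^{l+m-1}e^{-x-tg(x)}$ on $(0,\infty)$. By \eqref{sl},
$\log s_l=\int_0^1\langle g\rangle_t\,dt$. Integration by parts gives
$$\langle x^{r+1}(1+tg')\rangle_t=(l+m+r)\langle x^r\rangle_t .$$
It follows first that $\langle x^r\rangle_t\le C_rn^r$, and then that
$$\langle x\rangle_t=l+O(1+n\rho^2/N),\qquad
\langle x^2\rangle_t=l^2+O(n+n^2\rho^2/N).$$
Also $g(x)=q(4R_0^2x+x^2)/N+O(x^3/N^2)$ for all $x\ge0$. Thus
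$$\log s_l=\frac{q\,(4R_0^2l+l^2)}N+O\Big(\frac{\rho^2}N+\frac{n\rho^4}{N^2}\Big).$$
By Lemma \ref{limit}, for small enough $\delta_1$ and $\delta_2$,
\begin{equation}\label{step1}
\log\frac{\kappa(H_{\psi^*})}{\kappa(H_0)}=\frac{qn^2}N(4A_1R_0^2+A_2n)
+O\Big(\frac{n\rho^2}N+\frac{n^2\rho^4}{N^2}\Big).
\end{equation}

\smallskip\noindent{\it Step 2: the remainder.} By \eqref{normal} and
\eqref{psiN}, the Hessian of $\psi_N-Q/N$ is $O(|z|^3N^{-3/2}+N^{-1})$ on $\C^m$.
Expand $Q(R_0e_1+y)$ in $y$. Apart from pluriharmonic terms, it consists of
\begin{itemize}
\item a Hermitian form equal to $4qR_0^2|y|^2+O(R_0^2|y||y'|)$,
\item cubic terms that are $O(R_0|y|^3)$, and
\item $Q(y)=q|y|^4+O(|y|^3|y'|)$.
\end{itemize}
The cutoff in $g$ contributes $O(|y|^5N^{-3/2})$. So $\psi_N-\psi^*$ is the real
part of a holomorphic polynomial plus a function $\mathcal R$ with
$$|\mathcal R|\le\frac CN\Big[(R_0^2|y|+|y|^3)|y'|+R_0|y|^3+|y|^2
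+\frac{|y|^2(R_0+|y|)^3}{\sqrtn}\Big].$$

Let $\nu_t$ be the measure of Lemma \ref{variation} for $(1-t)\psi^*+t\psi_N$. We
may assume that the points lie in $\{|y|\le1\}$. Then \eqref{nudecay} and the
shield \eqref{ball} give $\int|y|^rd|\nu_t|\le C_rn^{1+r/2}$. Each of
$y_2,\dots,y_m$ takes at most two values on the configuration. So
\eqref{nudecay} and Lemma \ref{thin} with $n'\le2$ give
$\int|y'|^2d|\nu_t|\le Cn$. By \eqref{annihilate} and the Cauchy--Schwarz
inequality,
$$\Big|\int(\psi_N-\psi^*)\,d\nu_t\Big|\le\int|\mathcal R|\,d|\nu_t|
\le\frac{Cn^2}N\Big(\frac{\rho^2}{\sqrt n}+R_0\sqrt n+\frac{\rho^3}{\sqrtn}\Big).$$
By \eqref{derivative}, the same bound holds for
$|\log\kappa(H_{\psi_N})-\log\kappa(H_{\psi^*})|$. It also absorbs the error in
\eqref{step1}, and the error $Cne^{-c\sqrtn}$ made in replacing $H_{\psi_N}$ by
$H^M$.
\end{proof}

In particular, if $R_0=0$ and $n\sim\lambda N^{1/3}$ with $\lambda>0$, the ratio tends
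to $\exp(qA_2\lambda^3)$. For $\operatorname{SU}(2)$ polynomials, $q=-\frac12$ and the
limit is $e^{-\lambda^3/3}$. This can be checked directly, since there the ratio
at coalescing points is $s_n^n/\prod_{l<n}s_l$ with $s_l=\prod_{i<l}(1-i/N)$.

\subsection{Sharpness}

We finish the proof of the Main Theorem. If the curvature at $z^0$ is not
zero, a unitary change of coordinates makes $q\ne0$. The densities are
continuous off the diagonals, so \eqref{main} implies that
$|\log(\kappa(H^M)/\kappa(H_0))|\le\ep$ at every configuration of distinct points
of $B_R$. Let $\Lambda$ be a large constant, and suppose that $n\ge n_0$ and
$n+R^2\le c'N$.

If $R^2\le\Lambda n$, apply Theorem \ref{formula} with $R_0=0$. This gives
$$\ep\ge\frac{n^3}N\Big(|qA_2|-Cn_0^{-1/2}-C\sqrt{c'}\Big).$$
If $R^2>\Lambda n$, apply it with $R_0=R/2$. This gives
$$\ep\ge\frac{n^2R^2}N\Big(|qA_1|-C\Lambda^{-1/2}-Cn_0^{-1/2}-C\sqrt{c'}\Big).$$
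In both cases the points lie in $B_R$ once $\delta_1$ and $\delta_2$ are small. Since
$A_1A_2\ne0$, we may fix $\Lambda$ and $n_0$ large and then take $c'$ small, so that
in both cases $\ep>c'n^2(n+R^2)/N$. \qed

\begin{thebibliography}{AGLS}

\bibitem[AGLS]{AGLS} M. Ancona, L. Gass, T. Letendre and M. Stecconi, Zeros
and critical points of Gaussian fields: cumulants asymptotics and limit
theorems, arXiv:2501.10226.

\bibitem[AW]{AW} J.-M. Aza\"\i s and M. Wschebor, {\it Level Sets and Extrema of
Random Processes and Fields}, Wiley, 2009.

\bibitem[BK]{BK} C. B\'en\'eteau and D. Khavinson, The isoperimetric inequality
via approximation theory and free boundary problems, {\it Comput. Methods
Funct. Theory} 6 (2006).

\bibitem[BO]{BO} B. Berndtsson and J. Ortega-Cerd\`a, On interpolation and
sampling in Hilbert spaces of analytic functions, {\it J. Reine Angew.
Math.} 464 (1995).

\bibitem[BSZ1]{BSZ1} P. Bleher, B. Shiffman and S. Zelditch, Poincar\'e--Lelong
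approach to universality and scaling of correlations between zeros,
{\it Comm. Math. Phys.} 208 (2000); arXiv:math-ph/9903012.

\bibitem[BSZ2]{BSZ2} P. Bleher, B. Shiffman and S. Zelditch, Universality and
scaling of correlations between zeros on complex manifolds, {\it Invent.
Math.} 142 (2000); arXiv:math-ph/9904020.

\bibitem[Ch]{Ch} M. Christ, On the $\dbar$ equation in weighted $L^2$ norms in
$\C^1$, {\it J. Geom. Anal.} 1 (1991).

\bibitem[Del]{Del} H. Delin, Pointwise estimates for the weighted Bergman
projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\dbar$
equation, {\it Ann. Inst. Fourier} 48 (1998).

\bibitem[Dem]{Dem} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\dbar$
d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete, {\it Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).

\bibitem[FY]{FY} R. Feng and D. Yao, Smallest distances between zeros of
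Gaussian analytic functions, arXiv:2604.26316.

\bibitem[Ho]{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the
$\dbar$ operator, {\it Acta Math.} 113 (1965).

\bibitem[LS]{LS} Z. Lu and B. Shiffman, Asymptotic expansion of the
off-diagonal Bergman kernel on compact K\"ahler manifolds, {\it J. Geom.
Anal.} 25 (2015); arXiv:1301.2166.

\bibitem[MM]{MM} X. Ma and G. Marinescu, {\it Holomorphic Morse Inequalities
and Bergman Kernels}, Birkh\"auser, 2007.

\bibitem[NS]{NS} F. Nazarov and M. Sodin, Correlation functions for random
complex zeroes: strong clustering and local universality, {\it Comm. Math.
Phys.} 310 (2012); arXiv:1005.4113.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, Number variance of random zeros
on complex manifolds, {\it Geom. Funct. Anal.} 18 (2008);
arXiv:math/0608743.

\bibitem[Ta]{Ta} G. Talenti, Elliptic equations and rearrangements, {\it Ann.
Scuola Norm. Sup. Pisa} 3 (1976).

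\end{thebibliography}

\end{document}
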